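# Sparse Matrix Inversion at the Minimax Rate without a Condition Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax risk, in the spectrum norm, of estimating a $p\times p$ precision matrix with at most $d$ nonzero entries per row from $n$ Gaussian observations. Relative to the norm of the matrix, the risk is of order $\min\{1,d\sqrt{\log(1+p/d^2)/n}\}$. This holds for all $n$, $p$ and $d$, with no bound on the condition number. Under the hypotheses used for the scaled Lasso, we also give a polynomial-time estimator that beats the usual rate $d\sqrt{(\log p)/n}$ whenever $d\ge p^{1/2-o(1)}$. Without a conditioning hypothesis, low-degree polynomials fail with as many as $d^{2.88}$ observations, far beyond the statistical threshold. As a by-product, we lower the sample size known to suffice for recovering an arbitrary sparse Gaussian graphical model.

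## 1 Introduction

Let $X$ be an $n\times p$ matrix with independent $N(0,\Sigma)$ rows. We study the estimation, in the spectrum norm, of the precision matrix $\Theta=\Sigma^{-1}$ and of the inverse correlation matrix $\Omega=D^{1/2}\Theta D^{1/2}$, where $D=\operatorname{diag}\Sigma$. The sample covariance matrix $S=X^TX/n$ has no inverse when $p>n$, so structure is needed. We assume that $\Theta$ has degree at most $d$: each row has at most $d$ nonzero entries, counting the diagonal.

The benchmark rate is $d\sqrt{(\log p)/n}$. Yuan [26] and Cai, Liu and Luo [5] obtained it with a bounded $\ell_1$ operator norm. Sun and Zhang [23] obtained it with the scaled Lasso, assuming only that $\Omega$ has bounded spectrum norm, that $d^2(\log p)/n\to0$ and, when the target is $\Theta$, that its diagonal is bounded. Cai, Liu and Zhou [6] proved the rate optimal for bounded condition number, provided that $p\ge cn^\beta$ for some $\beta>1$ and $d=o(n^{1/2}(\log p)^{-3/2})$. Ren et al. [22] found the optimal rate for single entries, again under eigenvalue bounds.

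Work without eigenvalue bounds has concentrated on recovering the graph. If every nonzero partial correlation has size at least $\kappa$, then order $d\kappa^{-2}\log p$ observations suffice [20, 16], and order $\kappa^{-2}\log p$ are necessary [25]. There is evidence that efficient algorithms need about $d^2$ observations [18]; see [4] for the same barrier in regression.

In this paper we find the minimax rate with no restriction on the dimensions or the conditioning. Let $\mathcal G(d,M)$ be the set of all positive definite matrices with degree at most $d$ and spectrum norm at most $M$, and put
$$r_n=d\sqrt{\frac{\log(1+p/d^2)}{n}}.$$

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for all $n\ge1$, $p\ge3$, $2\le d\le p$ and $M>0$,*
$$cM\min(1,r_n)\le\inf_{\hat\Theta}\sup_{\Theta\in\mathcal G(d,M)}\mathbb E\|\hat\Theta-\Theta\|\le CM\min(1,r_n).$$
*The lower bound already holds over matrices with condition number at most 3.*

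Here $M$ only fixes the unit of measurement. Neither the variances nor the smallest eigenvalue of $\Theta$ are constrained, so ill conditioning has no statistical cost. The class considered in [23] is contained in $\mathcal G(d,M)$ for a constant $M$.

The rate $r_n$ has the benchmark order for $d\le p^{1/2-\epsilon}$, and order $\sqrt{p/n}$ for $d\ge\sqrt p$. In between, it improves on both. For example, if $d=\sqrt p/\log p$ and $n=p/(\log p)^{3/2}$, then $r_n\to0$ although $p/n$ and $d^2(\log p)/n$ both diverge. The same logarithm occurs for linear functionals of sparse vectors [8] and, closest to our setting, for covariance thresholding in the spiked model [9].

We also ask whether the rate can be attained efficiently. Under the hypotheses of [23], we attain it in polynomial time outside a logarithmic window of sample sizes. Without them, we prove a lower bound against low-degree polynomials for $n\le d^\alpha$, for every $\alpha<2/\log2=2.885\ldots$. To our knowledge, this is the first such bound beyond $d^2$.

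Section 2 defines the estimators and Section 3 states their properties. Section 4 gives the two main tools. Section 5 contains the computational lower bound, Section 6 the discussion, and Section 7 the proofs.

We write $\|\cdot\|$ for the Euclidean and spectrum norms, and $\|a\|_\Sigma^2=a^T\Sigma a$. For a matrix $B$, we write $B_j$ for its $j$-th column, $\|B\|_1$ for its largest absolute column sum, and $|B|_\infty$ for its largest absolute entry. We put $\|B\|_{[s]}=\sup\|Bu\|$ over $s$-sparse unit vectors $u$. The entrywise product is $\circ$, and $\eta_\tau(x)=\operatorname{sgn}(x)(|x|-\tau)_+$ acts entrywise. Throughout,
$$\lambda=\sqrt{(\log p)/n},\qquad \rho=\sqrt d\,\lambda,\qquad K=\sqrt p/d .$$
Constants $c,C$ may change from line to line, and $A_0,A_1,\dots$ are suitably large absolute constants.

## 2 Matrix inversion via correction and thresholding

For a pilot estimate $B$ of $\Theta$, put
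$$\Delta=B-\Theta,\quad \Xi=\Sigma^{1/2}\Delta,\quad R=\Xi^T\Xi,\quad \Gamma=B^T\Sigma B,\quad W=B^TSB.$$
We use the one-step correction $\tilde\Theta=B+B^T-W$ of Janková and van de Geer [14]. It satisfies
$$\tilde\Theta-\Theta=-(W-\Gamma+R).\tag{1}$$
The remainder $R$ involves only the prediction errors of $B$. This is why eigenvalue conditions can be avoided.

**A scale-free estimator.** Let $B_j$ minimize $b^TSb/2-b_j$ over $d$-sparse vectors $b$, and form $\tilde\Theta$ from the same sample. With $\delta=\lambda+\rho^2$, set
$$\hat\Theta_{jk}=\tilde\Theta_{jk}\,1\big\{|\tilde\Theta_{jk}|>2A_0\delta(\tilde\Theta_{jj}\tilde\Theta_{kk})^{1/2}\big\}.\tag{2}$$

**A three-step estimator.** Suppose that $\|\Theta\|\le1$ and $p^{2/5}<d<\sqrt p$. Split the data into three equal parts. In each step, $n$ and $S$ refer to a new part. If a program has no solution, return zero.

*Step 1 (pilot).* In version (a), take any $B$ with $d$-sparse columns such that
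$$|a^T(SB-I)u|\le A_0\rho\|a\|_S\|u\|\quad\text{for all $2d$-sparse $a$ and $d$-sparse $u$}.\tag{3}$$
Put $\mathcal S=\{1,d\}$, $\rho_1=A_1\rho$ and $\rho_d=A_1(d\log p)^{1/4}\rho$.

Version (b) uses a bound $v\ge\max_j\Sigma_{jj}$. As in [5], let $B_j$ minimize $\|b\|_1$ subject to $|Sb-e_j|_\infty\le\lambda_1=A_0\sqrt v\lambda$. Put $\mathcal S=\{1\}$ and $\rho_1=8\sqrt d\lambda_1$.

*Step 2 (stabilization).* Let $L=A_2p/n$. If $L\le1$, take any $B'$ with
$$\|S^{1/2}(B'-B)\|_{[s]}\le2\rho_s\ \ (s\in\mathcal S),\qquad\|S^{1/2}(B'-S^{-1})\|\le\sqrt L.\tag{4}$$
If $L>1$, put $\hat H=B^TSB+LI$ and take $B'=B(I-P)$ for any $P$ with
$$\|\hat H^{1/2}P\|_{[s]}\le3\rho_s\ \ (s\in\mathcal S),\qquad\|\hat H^{1/2}(I-P)\|\le3\sqrt L.\tag{5}$$

*Step 3 (thresholding).* Form $\tilde\Theta$ from $B'$ and return $\eta_\tau(\tilde\Theta)$. In version (a), $\tau=\tau_0=A_3\sqrt{\log(eK)/n}$. In version (b), $\tau=\tau_0+144\rho_1^2$.

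Version (b) consists of linear programs and one semidefinite program, so it runs in polynomial time.

## 3 Theoretical properties

Our first result removes the spectral hypothesis from the main theorem of [23], at the price of an exhaustive search.

**Theorem 2.** *Let $\Theta$ be any positive definite matrix of degree at most $d$, and let $n\ge Cd\log p$. With probability at least $1-1/p$, the estimator (2) vanishes wherever $\Theta$ does, and*
$$|\hat\Theta_{jk}-\Theta_{jk}|\le C\Big(\sqrt{\frac{\log p}n}+\frac{d\log p}n\Big)(\Theta_{jj}\Theta_{kk})^{1/2}\quad\text{for all }j,k.\tag{6}$$
*If also $d^2\log p\le n$, then*
$$\|\hat\Theta-\Theta\|\le Cd\lambda\max_j\Theta_{jj},\qquad\|\hat\Omega-\Omega\|\le Cd\lambda\max_j\Omega_{jj},$$
*where $\hat\Omega=(\operatorname{diag}S)^{1/2}\hat\Theta(\operatorname{diag}S)^{1/2}$.*

**Corollary 1.** *Suppose that $|\Theta_{jk}|\ge\kappa(\Theta_{jj}\Theta_{kk})^{1/2}$ for every nonzero entry. If $n\ge C(\kappa^{-2}+d\kappa^{-1})\log p$, then (2) recovers the graph with probability at least $1-1/p$.*

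This improves the bound $d\kappa^{-2}\log p$ of [20, 16] by a factor of order $\min(d,1/\kappa)$. It matches the lower bound of [25] when $\kappa\le1/d$ and $d\le p/2$.

The next theorem returns to the spectral hypothesis of [23].

**Theorem 3.** *Suppose that $\|\Omega\|\le M$ for a known constant $M$, and that $p\to\infty$.*

*(i) If $r_n\to0$, there is an estimator with $\|\hat\Omega-\Omega\|=O_P(r_n)$.*

*(ii) If $d^2(\log p)/n\to0$, there is a polynomial-time estimator with*
$$\|\hat\Omega-\Omega\|=O_P\big(r_n+d^2(\log p)/n\big).$$
*The second term can be dropped unless $p^{2/5}<d<\sqrt p$.*

*If $\max_j\Theta_{jj}$ is bounded, the same bounds hold for the estimation of $\Theta$.*

The rate in (ii) is never worse than $d\sqrt{(\log p)/n}$, and it is of smaller order whenever $d\ge p^{1/2-o(1)}$.

## 4 Soft thresholding revisited

At a threshold below $\lambda$, many noise entries survive. Row sums are then too crude, and we need cancellation in the spectrum norm. This requires control of $\|\Gamma\|$, which small columnwise errors do not provide when $\Sigma$ is ill conditioned. Step 2 supplies it.

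**Proposition 1.** *Let $\|\Theta\|\le1$. Let $B$ be fixed, with $\|\Xi\|_{[s]}\le\rho_s$ for $s\in\mathcal S$ and $\rho_1\le1$. With probability at least $1-2e^{-c\min(n,p)}$, Step 2 has a solution, and every solution satisfies*
$$\|\Sigma^{1/2}(B'-\Theta)\|_{[s]}\le6\rho_s\ \ (s\in\mathcal S),\qquad\|\Sigma^{1/2}(B'-\Theta)\|\le6\sqrt L.$$

The second tool bounds a thresholded Wishart matrix with a general covariance and a deterministic perturbation. Define
$$\psi(R)=\max_j\sum_k\min\big(\sqrt nR_{jk}^2,\ n|R_{jk}|^3\big).$$

**Proposition 2.** *Let $p$ exceed an absolute constant, and let $p^{2/5}\le d\le\sqrt p$ and $n\ge d^2$. Let $W=Y^TY/n$, where $Y$ has $n$ independent $N(0,\Gamma)$ rows, $\max_j\Gamma_{jj}\le2$ and $\|\Gamma\|\le C_0K^2$. If $\tau_0\le\tau\le1$ and $R$ is a fixed symmetric matrix with $|R|_\infty\le\tau/4$, then*
$$\mathbb E\|\eta_\tau(W-\Gamma+R)\|\le C\Big\{\frac d{\sqrt n}+K^{-6}\big(\|R\|+\psi(R)\big)\Big\},$$
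*where $C$ depends only on $C_0$.*

## 5 A computational lower bound

We use the low-degree framework [13, 2]. In it, the failure of all polynomials of degree above $\log p$ to separate two distributions is taken as evidence that no efficient test exists.

**Theorem 4.** *Fix $\alpha<2/\log2$ and $\epsilon>0$. There are constants $c,C>0$ and a sequence of problems with $d\to\infty$ and $\log p\le d^\epsilon$. Each consists of a number $M$, a matrix $\Theta_0\in\mathcal G(d,M)$ and a random matrix $\Theta_1\in\mathcal G(d,M)$, with the following properties.*

*(i) The condition numbers are at most $p^C$, and $\|\Theta_1-\Theta_0\|=4M/5$.*

*(ii) If $n\le d^\alpha$, then, uniformly over polynomials $f(X)$ of degree at most $(\log p)^{1+c}$,*
$$|\mathbb E_1f-\mathbb E_0f|=o(1)(\operatorname{Var}_0f)^{1/2}.$$
*Here $\mathbb E_1$ also averages over $\Theta_1$.*

Any estimator with error below $2M/5$ distinguishes these two hypotheses. For $n\asymp d^{2.8}$ and small $\epsilon$, the minimax error is $o(M)$ by Theorem 1. Thus, within the low-degree framework, Theorem 1 has no polynomial-time counterpart. The bound in [18] does not show this, because for $n\le d^2\le p$ the minimax error is already of order $M$.

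As in [18, 4], the alternative is a negative spike. The new ingredient is the null model. It is built so that different sparse spikes, after whitening, have inner products near $d^{-1/\log 2}$ rather than $d^{-1}$.

## 6 Discussion

Theorem 1 settles the statistical problem up to constants, but three matters remain open.

First, Theorem 3(ii) falls short of $r_n$ when $p^{1/2-o(1)}\le d<\sqrt p$ and $n\ll d^2(\log p)^2/\log(1+p/d^2)$. We do not know whether polynomial time suffices in that window.

Second, Theorem 4 is unconditional only for polynomials, and the low-degree heuristic has known failures [15]. We do not claim that the exponent $2/\log2$ is sharp. It remains open whether efficient algorithms need a superpolynomial number of observations.

Third, our estimators use $d$, and except for (2) they use $M$. The scaled Lasso needs neither.

## 7 Proofs

We begin with the known facts that we use, and then prove the results of Section 4.

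**(F1)** Let $W$ be the sample second moment matrix of $n$ independent $N(0,\Gamma)$ vectors. If $\|\Gamma\|\le1$, then with probability at least $1-2e^{-x}$,
$$\|W-\Gamma\|\le C\max(u,u^2),\qquad u^2=(\operatorname{tr}\Gamma+x)/n .$$
For any $\Gamma$, $\mathbb E\|W\|\le C(\|\Gamma\|+\operatorname{tr}\Gamma/n)$. See [19].

**(F2)** Let $\mathcal V_s$ be the set of linear combinations of at most $2s$ of the vectors $e_1,\dots,e_p,\Theta_1,\dots,\Theta_p$. Apply (F1), after whitening, to each subspace spanned by $4s$ of these vectors. If $n\ge Cs\log p$, a union bound gives, with probability at least $1-p^{-2}$,
$$|a^T(S-\Sigma)b|\le C\sqrt s\,\lambda\|a\|_\Sigma\|b\|_\Sigma\quad\text{for all }a,b\in\mathcal V_s.$$
Note that $\|\Theta u\|_\Sigma^2=u^T\Theta u$.

**(F3)** Let $Y,Y'$ be independent copies of a centered Gaussian vector, and let $F$ be a locally Lipschitz, integrable, matrix-valued function. Then $\mathbb E\|F(Y)-\mathbb EF(Y)\|\le\frac\pi2\mathbb E\|F'(Y)[Y']\|$ [21].

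**(F4)** Let $Q$ be a $p\times p$ zero-one matrix with at most $\nu$ ones in each row and column, and let $G$ have independent $N(0,1)$ entries. Then $\mathbb E\|Q\circ G\|\le C(\sqrt\nu+\sqrt{\log p})$ [3].

### Proof of Proposition 1

Suppose $L\le1$. By (F1) with $x=p$, we may assume that $\|\Theta^{1/2}S\Theta^{1/2}-I\|\le\sqrt L/2$. Then $\Sigma/2\preceq S\preceq3\Sigma/2$ and
$$\|S^{1/2}(\Theta-S^{-1})\|=\|S^{-1/2}(S-\Sigma)\Theta\|\le\sqrt{L/2}.$$
Hence $B'=\Theta$ solves (4). The bounds for an arbitrary solution follow from the triangle inequality.

Suppose $L>1$, and put $H=\Gamma+LI$. Since $\Sigma^{1/2}B=\Theta^{1/2}+\Xi$, we have $\operatorname{tr}\Gamma\le4p$ and
$$H\preceq2\Theta+2R+LI\preceq3(R+LI).$$
The rows of $XBH^{-1/2}$ have a covariance matrix with norm at most 1 and trace at most $4n/A_2$. By (F1) with $x=n/A_2$, we may assume that $H/2\preceq\hat H\preceq3H/2$. For $P=R(R+LI)^{-1}$, this gives
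$$P\hat HP\preceq\tfrac92R,\qquad(I-P)\hat H(I-P)\preceq\tfrac92LI,$$
so (5) has a solution. For any solution,
$$\Sigma^{1/2}(B'-\Theta)=\Xi-\Sigma^{1/2}BP=\Sigma^{1/2}B(I-P)-\Theta^{1/2}.$$
Since $\Gamma\preceq2\hat H$, the first expression gives the bounds in $\|\cdot\|_{[s]}$, and the second gives the bound in $\|\cdot\|$. ∎

### Proof of Proposition 2

Put $Z=W-\Gamma$, $F=\eta_\tau(Z+R)$ and $t=\sqrt n\tau$. Let $q=e^{-ct^2}$, with $c$ small enough for the tail bounds below. Since $A_3$ is large, $t\ge1$ and $q\le K^{-6}$. We use repeatedly that
$$p/n\le K^2,\qquad p/n\le K^2d/\sqrt n,\qquad\|\Gamma_j\|^2\le\|\Gamma\|\Gamma_{jj}\le CK^2.$$
Regressing $Y$ on its $j$-th column gives
$$Z_j=(V-1)\Gamma_j+\sqrt{V/n}\,\zeta,\tag{7}$$
where $V\sim\chi_n^2/n$ and $\zeta\sim N(0,\Gamma_{jj}\Gamma-\Gamma_j\Gamma_j^T)$ are independent.

*The mean.* Fix $j,k$ and let $\sigma^2=\Gamma_{jj}\Gamma_{kk}\le4$. Write $\zeta_k=(\sigma^2-\Gamma_{jk}^2)^{1/2}g$ with $g\sim N(0,1)$, and put $Z^0=\sigma g/\sqrt n$. By (7),
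$$\{\mathbb E(Z_{jk}-Z^0)^2\}^{1/2}\le C(|\Gamma_{jk}|/\sqrt n+1/n).$$
Both $\eta_\tau(Z_{jk}+R_{jk})$ and $\eta_\tau(Z^0+R_{jk})$ vanish unless $\max(|Z_{jk}|,|Z^0|)>3\tau/4$. By Bernstein's inequality, this event has probability at most $Cq^2$. With $h(\mu)=\mathbb E\eta_\tau(Z^0+\mu)$, the Cauchy–Schwarz inequality gives
$$|\mathbb EF_{jk}-h(R_{jk})|\le Cq(|\Gamma_{jk}|/\sqrt n+1/n).$$
These errors form a symmetric matrix with absolute row sums at most $CqK^2d/\sqrt n$.

The function $h$ is odd. With $\bar\Phi$ the standard normal tail,
$$h'(\mu)=\bar\Phi\big((t-\sqrt n\mu)/\sigma\big)+\bar\Phi\big((t+\sqrt n\mu)/\sigma\big).$$
For $|\mu|\le\tau/4$, each argument $z$ satisfies $z\ge3t/8$ and $1/\sigma\le2z$. Therefore $|h''|\le Cq\sqrt n$ and $|h'''|\le Cqn$ on this interval, and
$$|h(\mu)-h'(0)\mu|\le Cq\min(\sqrt n\mu^2,n|\mu|^3).$$
If $\sigma=0$, then $h$ vanishes on the interval. These errors contribute at most $Cq\psi(R)$.

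Finally, $h'(0)=f(\Gamma_{jj},\Gamma_{kk})$, where $f(x,y)=2\bar\Phi(z)$ and $z=t/\sqrt{xy}$. The function $f$ vanishes on the axes. On $(0,2]^2$, with $\varphi$ the normal density,
$$|f_{xy}|=\varphi(z)z^3|z^2-1|/(2t^2)\le Cq.$$
Let $\Pi_x$ be the coordinate projection onto $\{j:\Gamma_{jj}>x\}$. The matrix with entries $f(\Gamma_{jj},\Gamma_{kk})R_{jk}$ equals
$$\int_0^2\!\!\int_0^2f_{xy}(x,y)\,\Pi_xR\Pi_y\,dx\,dy,$$
so its norm is at most $Cq\|R\|$. Altogether,
$$\|\mathbb EF\|\le C\{d/\sqrt n+K^{-6}(\|R\|+\psi(R))\}.$$

*The fluctuation.* Let $Q_{jk}=1\{|Z_{jk}+R_{jk}|>\tau\}$, and let $\nu$ be the largest row sum of $Q$. By (F3),
$$\mathbb E\|F-\mathbb EF\|\le(\pi/n)\,\mathbb E\|Q\circ(Y^TY')\|.$$
Given $Y$, the matrix $Y^TY'$ is centered Gaussian with covariance at most $n\|W\|\|\Gamma\|$ times the identity. Adding an independent Gaussian matrix to reach this covariance can only increase the expected norm. By (F4), the Cauchy–Schwarz inequality and $\mathbb E\|W\|\le CK^2$,
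$$\mathbb E\|F-\mathbb EF\|\le CK^2\sqrt{(\mathbb E\nu+\log p)/n}.\tag{8}$$

To bound $\nu$, use (7) again. With probability at least $1-p^{-3}$, we have $|V-1|\le C\lambda\le1$. Then $Q_{jk}=1$ forces $|(V-1)\Gamma_{jk}|>\tau/4$ or $|\zeta_k|>t/3$. The first alternative holds for at most $C\lambda^2\|\Gamma_j\|^2/\tau^2\le CK^2\log p$ indices $k$. The second holds for at most $36\|\eta_{t/6}(\zeta)\|^2$ indices.

Now $\mathbb E\|\eta_{t/6}(\zeta)\|^2\le Cqp$, and this norm is a $CK$-Lipschitz function of a standard Gaussian vector. By Gaussian concentration, its square is at most $C(qp+K^2\log p)$ with probability at least $1-p^{-3}$. A union bound over $j$, together with $\nu\le p$, gives
$$\mathbb E\nu\le C(qp+K^2\log p).$$
We have $K^2\sqrt{qp}\le d$ and $K^3\sqrt{\log p}\le p^{3/10}\sqrt{\log p}\le Cd$. So (8) is at most $Cd/\sqrt n$. ∎

### Proof of Theorem 2 and Corollary 1

Assume the events in (F2) for $s=1$ and $s=d$. The definition of $B_j$ gives
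$$\|\Delta_j\|_S^2/2\le-\Delta_j^T(S-\Sigma)\Theta_j.$$
Since $\Delta_j$ is $2d$-sparse and $\rho$ is small, it follows that $\|\Delta_j\|_\Sigma\le C\rho\,\Theta_{jj}^{1/2}$. Next,
$$\Theta-\tilde\Theta=\Theta(S-\Sigma)\Theta+\Delta^T(S-\Sigma)\Theta+\Theta(S-\Sigma)\Delta+\Delta^TS\Delta.$$
After division by $(\Theta_{jj}\Theta_{kk})^{1/2}$, the $(j,k)$ entry of the first term is at most $C\lambda$, and those of the others are at most $C\rho^2$. Thus
$$|\tilde\Theta_{jk}-\Theta_{jk}|\le A_0\delta(\Theta_{jj}\Theta_{kk})^{1/2},$$
where $A_0\delta\le1/2$. In particular, $\tilde\Theta_{jj}/\Theta_{jj}\in[1/2,3/2]$. So (2) removes every entry at which $\Theta$ vanishes, and (6) holds with constant $4A_0$. This also proves the corollary.

If $d^2\log p\le n$, then $\delta\le2\lambda$. The error matrix is symmetric and has degree at most $d$, so row sums give the bound for $\hat\Theta$. The same argument applies to $\hat\Omega$, because $|S_{jj}/\Sigma_{jj}-1|\le C\lambda$ and $|\Omega_{jk}|\le(\Omega_{jj}\Omega_{kk})^{1/2}$. ∎

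### Proof of the upper bound in Theorem 1

By scaling, take $M=1$. We first construct, for every $n$, an estimator with error at most $Cr_n$ with probability at least $3/4$. If $r_n\ge c$, the zero matrix will do. So assume that $r_n$ is small.

If $d\ge\sqrt p$ or $p$ is bounded, then $r_n\asymp\sqrt{p/n}$. By (F1),
$$\|S^{-1}-\Theta\|\le\|(\Theta^{1/2}S\Theta^{1/2})^{-1}-I\|\le C\sqrt{p/n}.$$
If $d\le p^{2/5}$, then $r_n\asymp d\lambda$ and Theorem 2 applies.

In the remaining case, $p$ is large and $p^{2/5}<d<\sqrt p$. We use version (a) of the three-step estimator. Each part of the sample has size $n\ge d^2$, and $d\tau_0\asymp r_n$.

*Step 1.* On the event in (F2) with $s=d$, the matrix $\Theta$ satisfies (3). Hence any solution satisfies
$$|a^TS\Delta u|\le2A_0\rho\|a\|_S\|u\|$$
for the same $a$ and $u$. Taking $a=\Delta_j$ and $u=e_j$ gives $\|\Delta_j\|_\Sigma\le C\rho$.

Now let $|J|\le d$, and take $u$ to be a vector of signs on $J$. This gives $\sum_{k\in J}|\Delta_j^TS\Delta_k|\le C\sqrt d\rho^2$. Also $|\Delta_j^T(S-\Sigma)\Delta_k|\le C\rho^3$ by (F2), and $\sqrt d\rho\le\sqrt{\log p}$. Therefore
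$$\|R_{JJ}\|\le\max_j\sum_{k\in J}|R_{jk}|\le C(\sqrt d\rho^2+d\rho^3)\le C\sqrt{d\log p}\,\rho^2.$$
Thus $\|\Xi\|_{[s]}\le\rho_s$ for $s\in\{1,d\}$.

*Step 2.* Condition on the event in Proposition 1. From now on, $\Xi$, $R$ and $\Gamma$ refer to $B'$. Then
$$\|R\|\le Cp/n,\qquad \Gamma_{jj}\le(1+6\rho_1)^2\le2,\qquad\|\Gamma\|\le CK^2.$$

*Step 3.* The quantity $\eta_\tau(x+\theta)-\theta-\eta_\tau(x)$ is at most $2\tau$ in absolute value, and it vanishes when $\theta=0$. With (1), this gives
$$\|\eta_\tau(\tilde\Theta)-\Theta\|\le2d\tau+\|\eta_\tau(W-\Gamma+R)\|.\tag{9}$$

Put $b=36\rho_1\rho_d/\sqrt d$. Since $\rho^2\le(\log p)/\sqrt n$ and $p$ is large,
$$\sqrt n\,b\le C(\log p)^{5/4}d^{-1/4}\le1/\log p.$$
Any $d$ entries of a column of $R$ have Euclidean norm at most $\|\Xi\|_{[d]}\|\Xi\|_{[1]}\le b\sqrt d$. So fewer than $d$ entries in a column exceed $b$ in absolute value, and their absolute values sum to at most $db\le d/\sqrt n$.

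Let $R'$ be $R$ with these entries set to zero. Since $\eta_\tau$ is 1-Lipschitz, replacing $R$ by $R'$ changes the last term of (9) by at most $d/\sqrt n$. Moreover, $|R'|_\infty\le b\le\tau/4$ and $\|R'\|\le CK^2d/\sqrt n$. Finally,
$$\psi(R')\le nb\|R\|\max_jR_{jj}\le CK^2bd\log p\le CK^2d/\sqrt n.$$
By Proposition 2, the conditional expectation of (9) is at most $Cd\tau_0$. Markov's inequality completes the construction.

*From probability to expectation.* We intersect confidence sets, as in [10]. Write the bound just proved as $a/\sqrt n$, where $a=Cd\sqrt{\log(1+p/d^2)}\ge1$. For each $k\le n$, form $k$ estimates from disjoint batches of size $\lfloor n/k\rfloor$, and put $a_k=a\sqrt{2k/n}$.

Let $\mathcal C_k$ be the set of matrices in $\mathcal G(d,1)$ that are within $a_k$ of more than half of these estimates. It has diameter at most $2a_k$. By Hoeffding's inequality, it misses $\Theta$ with probability at most $e^{-k/8}$.

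Put $\mathcal C_{n+1}=\mathcal G(d,1)$, and return a point of $\bigcap_{k'\ge k}\mathcal C_{k'}$ for the smallest $k$ at which this set is nonempty. For each $k\le n$, the error exceeds $2a_k$ with probability at most $9e^{-k/8}$. The error never exceeds $1\le2a_n$. Its expectation is therefore at most $C\min(1,a/\sqrt n)$. ∎

### Proof of the lower bound in Theorem 1

We follow the two-directional scheme of [7, 6]. Randomizing the diagonal removes their restrictions on $n$, $p$ and $d$.

Split the coordinates into sets $I_1$ and $I_2$ of sizes $p_1=\lfloor p/3\rfloor$ and $p_2=p-p_1$. Put
$$k=\min\big(d-1,\lfloor\sqrt{p/3}\rfloor\big),\qquad\varepsilon=\frac14\min\Big\{\frac1k,\sqrt{\frac{\log(1+p/(6k^2))}n}\Big\}.$$
Since $k\asymp\min(d,\sqrt p)$, we have $k\varepsilon\asymp\min(1,r_n)$.

Let $N$ be uniform over zero-one matrices on $I_1\times I_2$ with row sums equal to $k$ and column sums at most $k$. Cyclic shifts of one row show that such matrices exist. Independently, let the $\gamma_i$ be uniform on $\{0,1\}$ and the $\theta_i$ uniform on $[1,2]$. For $i\in I_1$ and $j\in I_2$, set
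$$\Theta_{ii}=\theta_i,\qquad\Theta_{jj}=1,\qquad\Theta_{ij}=\Theta_{ji}=-\varepsilon\gamma_iN_{ij},$$
and let all other entries be zero. The degree is at most $d$ and the eigenvalues lie in $[3/4,9/4]$. By scaling, it suffices to bound the Bayes risk under this prior. We have
$$\|\hat\Theta-\Theta\|\ge(p_1p_2)^{-1/2}\sum_{i\in I_1}\Big|\sum_{j\in I_2}\hat\Theta_{ij}+k\varepsilon\gamma_i\Big|.\tag{10}$$

Fix $i$, and condition on everything except $\gamma_i$, $\theta_i$ and the $i$-th row of $N$. The support $J$ of that row is a uniform $k$-subset of the set $U$ of columns whose sum over the other rows is below $k$. Here $|U|\ge p_2-p_1\ge p/3$.

The matrix $\Lambda=(\Theta_{-i,-i})^{-1}$ is now fixed. By its Neumann series, it has nonnegative entries and row sums at most 2. For one observation $\xi$, the coordinate $\xi_i$ has precision $\theta_i-\gamma_i\varepsilon^21_J^T\Lambda1_J$, and
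$$\xi_{-i}\mid\xi_i\sim N(\gamma_i\varepsilon\xi_i\Lambda1_J,\Lambda).$$
The shift in the precision is at most $2k\varepsilon^2\le1/8$. Since $\theta_i$ is uniform, deleting this shift changes the law of the data by at most $1/8$ in total variation.

After the deletion, the $i$-th data column $x$ is independent of $(\gamma_i,J)$, and $\|x\|^2\le8n$ with probability at least $7/8$. Given such an $x$, put $\beta=8n\varepsilon^2$. The chi-square divergence of the law under $\gamma_i=1$ from the law under $\gamma_i=0$ satisfies
$$1+\chi^2\le\mathbb E\exp(\beta\,1_J^T\Lambda1_{J'}),$$
where $J'$ is an independent copy of $J$.

The entries of $y=\Lambda1_J$ lie in $[0,2]$ and sum to at most $2k$. Sampling without replacement is dominated in convex order by sampling with replacement [12]. Together with the convexity of the exponential, this gives
$$\mathbb E_{J'}\exp\Big(\beta\sum_{j\in J'}y_j\Big)\le\Big(1+\frac{k(e^{2\beta}-1)}{|U|}\Big)^k\le\exp\Big(\frac{3k^2(e^{2\beta}-1)}p\Big)\le e^{1/2}.$$
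The two laws of the data are therefore within total variation distance
$$\tfrac18+\tfrac18+\tfrac12(e^{1/2}-1)^{1/2}<\tfrac23.$$
So each summand in (10) has expectation at least $k\varepsilon/6$. Since $p_1/p_2\ge1/4$, the Bayes risk is at least $k\varepsilon/12$. ∎

### Proof of Theorem 3

Use a separate fraction of the data to form the diagonal matrix $\hat D$ of sample variances. Note that $\lambda\le Cr_n\to0$. With probability tending to one, $\|\hat DD^{-1}-I\|\le C\lambda$, and hence
$$\|\hat D^{1/2}\Theta\hat D^{1/2}-\Omega\|\le CM\lambda.$$
Multiply the remaining observations by $\sqrt{2M}\hat D^{-1/2}$. Their precision matrix is $\hat D^{1/2}\Theta\hat D^{1/2}/(2M)$, which has norm at most 1, and their variances are at most $v=4M$.

It suffices to estimate this matrix. Multiplying by $2M$ then gives $\hat\Omega$, and $\hat D^{-1/2}\hat\Omega\hat D^{-1/2}$ estimates $\Theta$ at the same rate because $1/D_{jj}\le\Theta_{jj}$. Part (i) now follows from Theorem 1.

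For (ii), assume that $\|\Theta\|\le1$ and $\max_j\Sigma_{jj}\le v$. If $d\ge\sqrt p$, use $S^{-1}$. If $d\le p^{2/5}$, then $r_n\asymp d\lambda$ and the scaled Lasso [23] has the required rate.

Otherwise use version (b). By (F2) with $s=1$, the vector $\Theta_j$ is feasible in Step 1 and $|S-\Sigma|_\infty\le Cv\lambda$. Minimality of $\|B_j\|_1$ and $\Sigma\succeq I$ give
$$\|\Delta_j\|_1\le2\sqrt d\|\Delta_j\|\le2\sqrt d\|\Delta_j\|_\Sigma.$$
Consequently,
$$\|\Delta_j\|_\Sigma^2\le2\lambda_1\|\Delta_j\|_1+Cv\lambda\|\Delta_j\|_1^2\le4\sqrt d\lambda_1\|\Delta_j\|_\Sigma+Cvd\lambda\|\Delta_j\|_\Sigma^2.$$
Since $d\lambda\to0$, we obtain $\|\Xi\|_{[1]}\le\rho_1$.

After Step 2, Proposition 1 gives $|R|_\infty\le36\rho_1^2\le\tau/4$ and $\|R\|\le Cp/n$, with the same bounds on $\Gamma$ as before. Also
$$\psi(R)\le\sqrt n\|R\|\max_jR_{jj}\le C(p/\sqrt n)\tau\le CK^2d\tau.$$
By (9) and Proposition 2, the error is $O_P(d\tau)=O_P(r_n+d^2(\log p)/n)$. ∎

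### Proof of Theorem 4

The notation in this proof is local. Fix an integer $h\ge2$, and let $N=hb$ with $b\to\infty$. Put $q=\binom Nb$, $m=q^2$ and $d=2^N+5$.

*A tensor of low rank and small injective norm.* Index $\mathbb R^q$ by the $b$-subsets of $[N]=\{1,\dots,N\}$. Let $T\in(\mathbb R^q)^{\otimes h}$ be the indicator that $(J_1,\dots,J_h)$ is a partition of $[N]$. For $\sigma\in\{\pm1\}^N$, put $\sigma_J=\prod_{i\in J}\sigma_i$ and $u_\sigma=(\sigma_J)_{|J|=b}$. As in Glynn's formula [11],
$$T=2^{-N}\sum_\sigma\sigma_{[N]}u_\sigma^{\otimes h}.\tag{11}$$
Indeed, the right side indicates that every element is covered an odd number of times, and the sizes of the sets sum to $N$.

Let $\mu^2=h(1-1/h)^{h-1}$. For real functions $f_l$ on the subsets of $[N]$, we claim that
$$\Big|\sum_{J_1\sqcup\dots\sqcup J_h=[N]}\ \prod_lf_l(J_l)\Big|\le\mu^N\prod_l\|f_l\|.\tag{12}$$
This is a case of the multiplicativity of injective norms of nonnegative tensors [27], and the proof is short. For $N=1$, the form is symmetric, so its norm is attained on the diagonal [1]. That norm is $\max\{hyx^{h-1}:x^2+y^2=1\}=\mu$. For the induction, split each $f_l$ into $f_l^1$ and $f_l^0$ according to whether its argument contains $N$. The sum is at most $\mu^{N-1}\sum_l\|f_l^1\|\prod_{l'\ne l}\|f_{l'}^0\|$, and the case $N=1$ finishes the proof.

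Applying (12) to two disjoint copies of $[N]$ gives, for every $q\times q$ matrix $F$,
$$|\langle T,F^{\otimes h}T\rangle|\le\mu^{2N}\|F\|_{\mathrm F}^h,\tag{13}$$
where $\|\cdot\|_{\mathrm F}$ is the Frobenius norm. Put $\gamma=\mu^{2N}/\|T\|^2$. Since $h^N(N+1)^{-h}\le\|T\|^2\le h^N$, we have
$$e^{-N}\le\gamma=d^{-\alpha_h+o(1)},\qquad\alpha_h=(h-1)\log_2\frac h{h-1}.$$

*Random spikes.* Let $H$ be a uniform $m\times q$ sign matrix, conditioned on $mI/2\preceq H^TH\preceq2mI$. This event has probability at least $1/2$ for large $q$ [24]. Put $z_H=H^{\otimes h}T$, so that $\|z_H\|^2\ge(m/2)^h\|T\|^2$. For an independent copy $H'$, (13) gives
$$\frac{|\langle z_H,z_{H'}\rangle|}{\|z_H\|\|z_{H'}\|}\le2^h\gamma Q^{h/2},\qquad Q=\|H^TH'\|_{\mathrm F}^2/m^2.$$
For a uniform sign vector $\xi$ and $g\sim N(0,I_q)$,
$$\mathbb E_\xi e^{\|H^T\xi\|^2/(8m)}=\mathbb E_g\mathbb E_\xi e^{g^TH^T\xi/(2\sqrt m)}\le\mathbb E_ge^{\|g\|^2/4}=2^{q/2}.$$
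Multiplying over the $q$ columns of $H'$ and allowing for the conditioning, we get $\mathbb Ee^{mQ/8}\le2\cdot2^{m/2}\le e^m$. So $\mathbb P(Q>8+8x/m)\le e^{-x}$, and
$$(\mathbb EQ^j)^{1/j}\le8(1+j/m)\quad\text{for integers }j\ge1.\tag{14}$$

*The graphical models.* We realize the linear forms that we need by a Gaussian circuit of bounded degree, in the spirit of [17]. Enumerate $\mathcal Y=\{-q,\dots,q\}^m$ as $y_1,y_2,\dots$. Let $c_{ij}$ be the $i$-th coordinate of $y_j^{\otimes h}$, for $i\le m^h$. With independent standard normal variables $G_i,\xi_{ij},\xi'_{ij}$, define
$$U_{i0}=G_i,\qquad U_{ij}=U_{i,j-1}+\delta\xi_{ij},\qquad V_{ij}=V_{i-1,j}+c_{ij}U_{ij}+\delta\xi'_{ij},$$
where $V_{0j}=0$ and $\delta=p^{-2}$. The observed vector consists of all the $U_{ij}$, and the $V_{ij}$ with $i\ge1$. Thus $p=m^h(2|\mathcal Y|+1)$ and $\log p\asymp m\log m$.

The joint density shows that the precision matrix $\Theta_0$ has degree at most 5. The entries of $\Theta_0$ and of $\Sigma_0=\Theta_0^{-1}$ are at most $p^C$ in absolute value. The output $V_{m^h,j}$ equals $\langle y_j^{\otimes h},G\rangle$ plus a noise term that is independent of $G$ and has variance at most $\delta^2p^2=p^{-2}$.

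Each $Hu_\sigma$ belongs to $\mathcal Y$. So by (11) there is a $2^N$-sparse vector $w_H$, supported on the outputs and with $\|w_H\|_1\le1$, such that
$$|w_H^T\Sigma_0w_{H'}-\langle z_H,z_{H'}\rangle|\le p^{-2}\le\gamma,\qquad w_H^T\Sigma_0w_H\ge\|z_H\|^2\ge1.$$
Set $M=5\|\Theta_0\|$ and
$$\Theta_1=\Theta_0+\frac{4M}5\,\frac{w_Hw_H^T}{\|w_H\|^2}.$$
This proves (i).

After multiplication by $\Theta_0^{1/2}$, an observation has covariance $I$ under the null. Given $H$, it has covariance $I-\beta_Hv_Hv_H^T$ under the alternative, where $0<\beta_H<1$ and $v_H$ is the unit vector along $\Sigma_0^{1/2}w_H$. The bounds above give $|\langle v_H,v_{H'}\rangle|\le\gamma(1+2^hQ^{h/2})$. By (14),
$$\mathbb E\langle v_H,v_{H'}\rangle^{2t}\le\{C_h\gamma^2(1+t/m)^h\}^t\quad\text{for integers }t\ge1.\tag{15}$$

*Low-degree polynomials.* We use the spiked Wishart calculation of [2]. Let $L_H^{(j)}$ be the Hermite component of degree $j$ of the likelihood ratio given $H$. The Gaussian noise operator with correlation $s$ multiplies this component by $s^j$, and it replaces $\beta_H$ by $s^2\beta_H$. A Gaussian integral therefore gives
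$$\sum_js^j\,\mathbb E_0\big[L_H^{(j)}L_{H'}^{(j)}\big]=\big(1-s^2\beta_H\beta_{H'}\langle v_H,v_{H'}\rangle^2\big)^{-n/2}.$$
Let $f$ have degree at most $D=m^{1+1/h}$. Comparing coefficients, and using the Cauchy–Schwarz inequality and (15), we find
$$\frac{(\mathbb E_1f-\mathbb E_0f)^2}{\operatorname{Var}_0f}\le\sum_{1\le t\le D/2}\binom{n/2+t-1}t\mathbb E\langle v_H,v_{H'}\rangle^{2t}\le\sum_{t\ge1}(C_hn\gamma^2m)^t.$$

Finally, $m\le d^{\epsilon_h}$ with $\epsilon_h=2\log_2(eh)/h$. As $h\to\infty$, we have $\epsilon_h\to0$ and $\alpha_h\to1/\log2$. Choose $h$ with $\epsilon_h<\epsilon$ and $\alpha<2\alpha_h-\epsilon_h$. Then $n\gamma^2m\to0$. For large $b$, we also have $\log p\le d^\epsilon$ and $D\ge(\log p)^{1+1/(2h)}$. This proves (ii). ∎
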